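# A short proof of the limit theorem for the simple score estimator in the monotone single index model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balabdaoui, Groeneboom and Hendrickx estimate the index of a monotone single index model by a zero crossing of a score function built from the isotonic estimator of the link. We give a short proof of their main theorem, on the existence, consistency and asymptotic normality of this estimator. It rests on the sign of the isotonic residuals, Chebyshev's sum inequality and one Donsker class, and needs neither a cube root rate nor bracketing calculations. Existence and $\sqrt n$-consistency are proved for nondecreasing links, and asymptotic normality for strictly increasing links. An example shows that asymptotic normality can fail if the link has a flat part.

## 1 Introduction

In a single index model the regression function has the form $E(Y|X)=\psi_0(\alpha_0^TX)$, where both the link $\psi_0$ and the unit vector $\alpha_0$ are unknown. Classical methods, such as that of Ichimura (1993), estimate the link by smoothing. A monotone link can instead be estimated by isotonic regression, without a tuning parameter. Balabdaoui, Durot and Jankowski (2019) obtained the rate $n^{1/3}$ for the resulting least squares estimator of $\alpha_0$.

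Groeneboom and Hendrickx (2018) found that in current status regression the parametric rate is reached by inserting the isotonic estimator into a score equation. Balabdaoui, Groeneboom and Hendrickx (2019), henceforth BGH, carried this over to the single index model. Their main theorem states that the *simple score estimator* (SSE) exists, is consistent and is asymptotically normal.

Their proof starts from a uniform $n^{-1/3}\log n$ rate for the link estimator. It further uses a series of bracketing bounds, derivatives of conditional expectations with respect to the index, and a lower bound on the slope of the link. Groeneboom (2018) removes the parametrization of the sphere, and Balabdaoui and Groeneboom (2021) avoid the existence question by minimizing the norm of the score. Both rely on the estimates of BGH. Xu and Otsu (2020) extend the estimator to partially linear models.

The difficult step is to show that the isotonic residuals are almost orthogonal to $E(X|\alpha^TX)$. Instead of bounding their inner product by a product of two estimation errors, we use its sign. The residuals have a nonpositive inner product with every nondecreasing function of $\alpha^TX$, and Chebyshev's inequality bounds this inner product from below by a centered empirical process. Consistency of the link estimator is then enough, and the rest of the proof becomes short.

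Several ingredients are borrowed. Centering $X$ at $E(X|\alpha^TX)$, identifying $\alpha_0$ by a conditional covariance, and proving existence by smoothing and Brouwer's theorem all come from BGH and from Groeneboom and Hendrickx (2018). Subtracting a function that is constant between the jumps of an isotonic estimator is a standard device; see Groeneboom and Jongbloed (2014). The sign property is classical (Robertson, Wright and Dykstra, 1988), and Kalai and Sastry (2009) use it to analyze the Isotron algorithm. Writing monotone functions as mixtures of indicators to obtain the Donsker property follows Dudley (1987).

One point in the statement needs care. BGH call the link "monotone increasing". If this is read strictly, Theorem 1 below contains their whole theorem. If flat parts are allowed, their existence and consistency statements remain true and are proved here, but their normality statement is false, as we show in Section 6.

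## 2 The model and its conditional expectations

Let $d\ge2$, and let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$, where
$$Y=\psi_0(\alpha_0^TX)+\varepsilon,\qquad E(\varepsilon|X)=0 .$$
Here $\psi_0$ is nondecreasing and $\alpha_0$ lies on the unit sphere $\mathcal S_{d-1}$. The covariate has a density $g$ on a bounded convex set $\mathcal X$. We take $\mathcal X$ to be open, since its boundary is a null set.

For $\alpha\in\mathcal S_{d-1}$ let $I_\alpha=(a_\alpha,b_\alpha)=\{\alpha^Tx:x\in\mathcal X\}$. For $u\in I_\alpha$ put
$$\psi_\alpha(u)=E(Y|\alpha^TX=u),\qquad m_\alpha(u)=E(X|\alpha^TX=u),\qquad \ell_\alpha(u)=\log\frac{u-a_\alpha}{b_\alpha-u}.$$
The first two functions are the averages of $\psi_0(\alpha_0^Tx)$ and of $x$, with weight $g$, over the section $\{x\in\mathcal X:\alpha^Tx=u\}$. In particular $\psi_{\alpha_0}=\psi_0$ on $I_{\alpha_0}$. The third function will control the variation of $m_\alpha$.

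We write $P$ for the law of $(X,Y)$, $\mathbb P_n$ for the empirical measure and $\mathbb G_n=\sqrt n(\mathbb P_n-P)$. A function on $I_\alpha$ is identified with the function of $x$ obtained by evaluating it at $\alpha^Tx$. Random functions are held fixed when integrated with respect to $P$.

## 3 The least squares estimator (LSE) of the link

For fixed $\alpha$, let $\hat\psi_{n\alpha}$ minimize $\sum_i\{Y_i-\psi(\alpha^TX_i)\}^2$ over nondecreasing $\psi$. We take it to be a right-continuous step function, constant to the left of the smallest $\alpha^TX_i$ and with jumps only at these projections. Its level sets in $I_\alpha$ are called *blocks*. Each block is an interval containing at least one projection.

The residual $r_\alpha(x,y)=y-\hat\psi_{n\alpha}(\alpha^Tx)$ satisfies
$$\mathbb P_n\,k\,r_\alpha\le0\ \text{ for every nondecreasing }k\text{ on }I_\alpha,\qquad \mathbb P_n1_D\,r_\alpha=0\ \text{ for every block }D. \tag{1}$$
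To see this, differentiate the sum of squares along $\hat\psi_{n\alpha}+tk$ for $t\ge0$, and along $\hat\psi_{n\alpha}+t1_D$ for small $|t|$.

Thus $\hat\psi_{n\alpha}$ equals, on each block, the average of the corresponding $Y_i$. We denote by $\bar\ell_\alpha$ the step function that equals, on each block, the average of the corresponding $\ell_\alpha(\alpha^TX_i)$. It is nondecreasing too.

## 4 The simple score estimator of the index

Let $\mathcal B=\{\alpha\in\mathcal S_{d-1}:\|\alpha-\alpha_0\|\le\delta_0\}$ for some $\delta_0>0$. As in BGH, we use a local parametrization $\mathbb S$ of the sphere. This is a continuously differentiable bijection from a compact set $\mathcal C\subset\mathbb R^{d-1}$ onto $\mathcal B$, such that the columns of the Jacobian $J(\beta)$ form a basis of $\mathbb S(\beta)^\perp$. The point $\beta_0=\mathbb S^{-1}(\alpha_0)$ is interior to $\mathcal C$, and we write $J_0=J(\beta_0)$.

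The score functions and their population versions are
$$\Phi_n(\alpha)=\mathbb P_n\,x\,r_\alpha,\qquad \Phi(\alpha)=P(x-m_\alpha)y,$$
$$\phi_n(\beta)=J(\beta)^T\Phi_n(\mathbb S(\beta)),\qquad \phi(\beta)=J(\beta)^T\Phi(\mathbb S(\beta)).$$
The vector $\Phi_n(\alpha)$ depends on $\alpha$ only through the ordering of the projections. So $\phi_n$ is bounded and measurable in $\beta$, but it need not have an exact zero.

**Definition 1.** A point $\beta_*\in\mathcal C$ is a *zero crossing* of $\phi_n$ if $\inf_N\phi_{nj}\le0\le\sup_N\phi_{nj}$ for every component $j$ and every neighborhood $N$ of $\beta_*$ in $\mathcal C$.

This is equivalent to the definition in BGH. The SSE is $\hat\alpha_n=\mathbb S(\hat\beta_n)$, where $\hat\beta_n$ is any zero crossing of $\phi_n$.

## 5 Asymptotic behavior of the score estimator

Define
$$A=E\big[\psi_0'(\alpha_0^TX)\operatorname{Cov}(X|\alpha_0^TX)\big],\qquad B=J_0^TAJ_0,$$
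$$\Sigma=E\big[\varepsilon^2\{X-E(X|\alpha_0^TX)\}\{X-E(X|\alpha_0^TX)\}^T\big].$$
The following assumptions are in force throughout. We keep the labels of BGH.

- **A1.** $\mathcal X$ is convex, has nonempty interior and lies in the ball of radius $R$ about the origin.
- **A3.** $\psi_\alpha$ is nondecreasing on $I_\alpha$ for every $\alpha\in\mathcal B$.
- **A4.** $\psi_0$ is continuously differentiable on an open interval containing the closure of $I_{\alpha_0}$.
- **A5.** On $\mathcal X$, the density $g$ is bounded away from zero and infinity, and is differentiable with bounded gradient.
- **A6.** $E(|Y|^{20d}\,|X)$ is bounded.
- **A9.** $B$ is nonsingular.

**Discussion of the assumptions.** Each condition is implied by its namesake in BGH. In particular, A6 replaces their exponential moment condition. We do not need their A2 (boundedness of the link), their A7 (a nonvanishing conditional covariance) or the higher derivatives of $J$ in their A8.

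The first result is the inequality on which the proof rests. It holds for every sample.

**Proposition 1.** *There is a constant $L$ such that, for all $\alpha\in\mathcal B$ and $j=1,\dots,d$,*
$$\sqrt n\,\big|\mathbb P_n\,m_{\alpha j}\,r_\alpha\big|\le L\;\mathbb G_n(\bar\ell_\alpha-\ell_\alpha)(y-\psi_\alpha).$$

We say that a statement holds *locally uniformly* if, for every sequence $\delta_n\to0$, it holds uniformly over $\alpha\in\mathcal B$ with $\|\alpha-\alpha_0\|\le\delta_n$. Put
$$Z_n=\sqrt n\,\mathbb P_n(x-m_{\alpha_0})(y-\psi_{\alpha_0}).$$
The summands are centered, so $Z_n\to_dN_d(0,\Sigma)$.

**Proposition 2.**

*(i) $\sup_{\alpha\in\mathcal B}\|\Phi_n(\alpha)-\Phi(\alpha)\|=O_p(n^{-1/2})$.*

*(ii) Locally uniformly,*
$$\sqrt n\{\Phi_n(\alpha)-\Phi(\alpha)\}=Z_n+\sqrt n\,\mathbb P_nm_\alpha r_\alpha+o_p(1).$$

*(iii) If $\psi_0$ is strictly increasing on $I_{\alpha_0}$, then $\sqrt n\,\mathbb P_nm_\alpha r_\alpha=o_p(1)$ locally uniformly.*

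**Theorem 1.**

*(i) [Existence] With probability tending to one, $\phi_n$ has a zero crossing.*

*(ii) [Consistency] For any choice of the zero crossing, $\hat\alpha_n-\alpha_0=O_p(n^{-1/2})$.*

*(iii) [Asymptotic normality] If $\psi_0$ is strictly increasing on $I_{\alpha_0}$, then*
$$\sqrt n(\hat\alpha_n-\alpha_0)=A^-Z_n+o_p(1)\ \to_d\ N_d(0,A^-\Sigma A^-),$$
*where $A^-$ is the Moore–Penrose inverse of $A$.*

**Remark 1.** If "increasing" is read strictly, the hypothesis of (iii) is Assumption A3 of BGH at $\alpha=\alpha_0$. It allows $\psi_0'$ to vanish, as it does for $\psi_0(u)=u^3$. The proof in BGH uses the stronger condition $\inf\psi_0'>0$, and argues that this can be arranged by adding a multiple of $\alpha_0^TX$ to $Y$. That operation changes the isotonic fit, and with it the estimator.

### 5.1 The basic decomposition of the score

The vector $x-m_\alpha$ is orthogonal under $P$ to every function of $\alpha^Tx$. Hence $P(x-m_\alpha)r_\alpha=\Phi(\alpha)$, and we have the identity
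$$\sqrt n\{\Phi_n(\alpha)-\Phi(\alpha)\}=\mathbb G_n(x-m_\alpha)r_\alpha+\sqrt n\,\mathbb P_nm_\alpha r_\alpha . \tag{2}$$
The first term on the right is an empirical process, and Proposition 1 bounds the second by another one. Both are handled by one Donsker class. The complete proofs are in Appendices A–C.

## 6 A link with a flat part

Jankowski (2014) showed that flat parts of a density add a term with nonzero mean to the limit of linear functionals of the Grenander estimator. A similar effect occurs here.

Let $\xi_1,\xi_2$ be independent on $(0,1)$, with densities proportional to $e^{2s}$ and $e^{3s}$. Put
$$X=(\xi_1+\xi_2,\ \xi_1+2\xi_2)^T,\qquad \alpha_0=(1,0)^T,\qquad \psi_0(u)=\max(u-1,0)^2 .$$
Let $\varepsilon$ be standard normal and independent of $X$. Take $\mathbb S(\beta)=(\cos\beta,\sin\beta)^T$ on a sufficiently small interval $\mathcal C$ centered at $\beta_0=0$.

**Proposition 3.** *This model satisfies Assumptions A1–A9 of BGH, with "increasing" read as "nondecreasing", but $\sqrt n(\hat\alpha_n-\alpha_0)$ does not converge to a centered normal law.*

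The proof is in Appendix D. It plays no role in the proof of Theorem 1.

## 7 Summary

The limit theory of the SSE follows from the identity (2), the inequality of Proposition 1 and the Donsker property of one class of functions. Strict monotonicity enters only once, to ensure that every block has small probability. Without it the estimator is still $\sqrt n$-consistent, but it need not have a centered normal limit. We have not treated the efficient score estimator of BGH, which involves a kernel estimate of the derivative of the link.

---

## Appendix A. Preliminaries

Let $\rho(x)$ be the distance from $x\in\mathcal X$ to the boundary of $\mathcal X$. Both $\alpha^Tx-a_\alpha$ and $b_\alpha-\alpha^Tx$ lie in $[\rho(x),2R]$, so
$$|\ell_\alpha(\alpha^Tx)|\le\log\{2R/\rho(x)\}. \tag{3}$$
Half-spaces may be open or closed. Outer probabilities are used where needed.

**Lemma 1.**

*(a) $P\rho^{-s}<\infty$ for $s<1$. There is $c>0$ such that $P(X\in H)\ge c\rho(x)^d$ whenever $x\in\mathcal X$ lies in the half-space $H$.*

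*(b) $m_\alpha(\alpha^Tx)$ and $\psi_\alpha(\alpha^Tx)$ are bounded and continuous in $(\alpha,x)\in\mathcal S_{d-1}\times\mathcal X$.*

*(c) There is a constant $L$ such that $L\ell_\alpha+m_{\alpha j}$ and $L\ell_\alpha-m_{\alpha j}$ are nondecreasing for all $\alpha$ and $j$.*

*Proof.* (a) Fix $z\in\mathcal X$ and $0<t<1$. By convexity, $\rho\ge t\rho(z)$ on $z+(1-t)(\mathcal X-z)$. This set omits at most a fraction $dt$ of the volume of $\mathcal X$. Hence $P(\rho<t)=O(t)$, which gives the first claim. For the second, $H$ contains half of the ball of radius $\rho(x)$ about $x$.

(b) Write the hyperplane through $x$ orthogonal to $\alpha$ as $\{x+Q_\alpha z:z\in\mathbb R^{d-1}\}$, where the orthonormal frame $Q_\alpha$ is locally continuous in $\alpha$. The hyperplane passes through an interior point of the convex set $\mathcal X$, so it meets the boundary only for a null set of $z$. Now apply dominated convergence to the integrals over $z$ that define the two averages.

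(c) Drop the subscript $\alpha$. Let $w>0$ be a function on $\mathcal X$ whose logarithm is Lipschitz with constant $\kappa$, and let $W(u)$ be its integral over the section at $u$. Take $u<v$ in $(a,b)$, a point $z$ in the closure of $\mathcal X$ with $\alpha^Tz=b$, and $\theta=(b-v)/(b-u)$.

The map $x\mapsto z+\theta(x-z)$ sends the section at $u$ into the section at $v$. It multiplies $(d-1)$-dimensional volume by $\theta^{d-1}$, and moves each point by at most $2R(1-\theta)\le2R\log(1/\theta)$. Therefore $W(v)\ge\theta^NW(u)$, where $N=d-1+2R\kappa$. Contracting towards the opposite end gives $W(u)\ge\{(u-a)/(v-a)\}^NW(v)$. Together these yield
$$|\log W(v)-\log W(u)|\le N\{\ell(v)-\ell(u)\}.$$
By A5 this applies to $w=(2R+x_j)g$ and to $w=g$. The ratio of the two integrals is $2R+m_j$, which lies in $[R,3R]$. Hence $|m_j(v)-m_j(u)|\le L\{\ell(v)-\ell(u)\}$, with $L$ independent of $\alpha$. ∎

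We use the following standard result (van der Vaart and Wellner, 1996, Theorems 2.5.2, 2.6.7, 2.10.2 and 2.10.3).

> A suitably measurable VC-subgraph class with a square integrable envelope is Donsker. So is the set of limits, pointwise and in $L_2(P)$, of sequences in its symmetric convex hull.

Let $\mathcal R_M$ consist of the functions $f(x)=k(\alpha^Tx)$ on $\mathcal X$, with $\alpha\in\mathcal S_{d-1}$ and $k$ nondecreasing, that satisfy $|f|\le M\rho^{-1/10}$. Put
$$\mathcal F_M=\{(f_1+f_2-f_3)(y-f_4):\ f_1,\dots,f_4\in\mathcal R_M\}.$$

**Lemma 2.** *For every $M$, the class $\mathcal F_M$ is Donsker and has a square integrable envelope.*

*Proof.* Let $\mu$ be the probability measure on $\mathbb R$ with density $\frac12(1+|s|)^{-2}$. Every $f\in\mathcal R_M$ can be written as
$$f=\int h_s\,d\mu(s),\qquad h_s=2(1+|s|)^2\big(1\{0\le s<f\}-1\{f<s<0\}\big).$$
On $\mathcal X$, each $h_s$ is a multiple of the indicator of a half-space, and $|h_s|\le2(1+M\rho^{-1/10})^2$. So, for a suitable constant $K$, the functions $yf$ and $f_1f_2$ are mixtures of members of the following class $\mathcal V$. It consists of the functions
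$$c\,y^i\,1_{H\cap H'}(x),\qquad c\in\mathbb R,\quad i\in\{0,1\},\quad H,H'\text{ half-spaces},$$
that are dominated by $F=K(1+|y|)\rho^{-2/5}$.

Intersections of two half-spaces form a VC class, so $\mathcal V$ is VC-subgraph (van der Vaart and Wellner, 1996, Section 2.6). It is suitably measurable, having a Borel parametrization of finite dimension. Moreover, $PF^2<\infty$ by A6 and Lemma 1(a).

Riemann sums for the mixtures converge pointwise, and by domination also in $L_2(P)$. A member of $\mathcal F_M$ is a signed sum of six such mixtures, so the quoted result applies. ∎

In particular, $\mathbb G_n$ is bounded in probability and asymptotically equicontinuous on $\mathcal F_M$. Because of the envelope, convergence in $P$-measure within $\mathcal F_M$ implies convergence in $L_2(P)$.

## Appendix B. The LSE of the link and the score function

*Proof of Proposition 1.* Apply the inequality in (1) to the two nondecreasing functions of Lemma 1(c). This gives
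$$|\mathbb P_nm_{\alpha j}r_\alpha|\le-L\,\mathbb P_n\ell_\alpha r_\alpha .$$
Both $r_\alpha$ and $\bar\ell_\alpha-\ell_\alpha$ sum to zero over each block, while $\bar\ell_\alpha$ and $\hat\psi_{n\alpha}$ are constant there. Hence
$$-\mathbb P_n\ell_\alpha r_\alpha=\mathbb P_n(\bar\ell_\alpha-\ell_\alpha)r_\alpha=\mathbb P_n(\bar\ell_\alpha-\ell_\alpha)y\le\mathbb P_n(\bar\ell_\alpha-\ell_\alpha)(y-\psi_\alpha).$$
The last step is Chebyshev's sum inequality: within each block, the nondecreasing functions $\ell_\alpha$ and $\psi_\alpha$ have nonnegative sample covariance. Finally, $P(\bar\ell_\alpha-\ell_\alpha)(y-\psi_\alpha)=0$ by the definition of $\psi_\alpha$. ∎

**Lemma 3.** *For every $\eta>0$ there is an $M$ such that, for each $n$, with probability at least $1-\eta$, all the functions $\hat\psi_{n\alpha}$ and $\bar\ell_\alpha$, $\alpha\in\mathcal S_{d-1}$, belong to $\mathcal R_M$.*

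*Proof.* Let $f$ be one of these functions and let $p=20d$. Since $f$ consists of block averages, Jensen's inequality and (3) give
$$\mathbb P_n|f|^p\le T_n:=\mathbb P_n\{|y|+\log(2R/\rho)\}^p .$$
By A6 and Lemma 1(a), $T_n=O_p(1)$. Also $\Delta_n:=\sup_H|\mathbb G_n1_H|=O_p(1)$, where the supremum is over the VC class of half-spaces.

Fix $x\in\mathcal X$. Let $H=\{f\ge f(x)\}$ if $f(x)\ge0$, and $H=\{f\le f(x)\}$ otherwise. This is the intersection of $\mathcal X$ with a half-space. It contains $x$ and at least one observation, so $\mathbb P_nH\ge1/n$ and
$$c\rho(x)^d\le PH\le\mathbb P_nH+\Delta_n/\sqrt n\le(1+\Delta_n)\sqrt{\mathbb P_nH}.$$
It follows that
$$|f(x)|^p\le T_n/\mathbb P_nH\le c^{-2}\,T_n(1+\Delta_n)^2\rho(x)^{-2d}.$$
Take $p$-th roots. ∎

*Proof of Proposition 2.* (i) For large $M$, the class $\mathcal R_M$ contains the functions $0$, $x_j$, $\psi_\alpha$, $\ell_\alpha$, $L\ell_\alpha$ and $L\ell_\alpha+m_{\alpha j}$ for all $\alpha\in\mathcal B$. This follows from A3, (3) and Lemma 1. Note also that $x_j-m_{\alpha j}=x_j+L\ell_\alpha-(L\ell_\alpha+m_{\alpha j})$.

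By Lemma 3, with probability as close to one as we wish, the three families
$$(\hat\psi_{n\alpha}-\psi_\alpha)r_\alpha,\qquad (x_j-m_{\alpha j})r_\alpha,\qquad(\bar\ell_\alpha-\ell_\alpha)(y-\psi_\alpha),\qquad\alpha\in\mathcal B, \tag{4}$$
therefore lie in one class $\mathcal F_M$. By Lemma 2, $\mathbb G_n$ is uniformly $O_p(1)$ on them. Now (i) follows from (2) and Proposition 1.

(ii) By (1) and A3, $\mathbb P_n(\hat\psi_{n\alpha}-\psi_\alpha)r_\alpha\ge0$. Thus, uniformly on $\mathcal B$,
$$P(\hat\psi_{n\alpha}-\psi_\alpha)^2=-P(\hat\psi_{n\alpha}-\psi_\alpha)r_\alpha\le n^{-1/2}\,\mathbb G_n(\hat\psi_{n\alpha}-\psi_\alpha)r_\alpha=O_p(n^{-1/2}).$$
By Lemma 1(b), $\psi_\alpha\to\psi_{\alpha_0}$ and $m_\alpha\to m_{\alpha_0}$ in $L_2(P)$ as $\alpha\to\alpha_0$. Hence, locally uniformly,
$$e_\alpha:=P(\hat\psi_{n\alpha}-\psi_{\alpha_0})^2=o_p(1), \tag{5}$$
and the second family in (4) approaches $(x_j-m_{\alpha_0j})(y-\psi_{\alpha_0})$ in $P$-measure. By asymptotic equicontinuity, the first term on the right of (2) is $Z_n+o_p(1)$.

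(iii) By Proposition 1 and asymptotic equicontinuity, it suffices to show that $\bar\ell_\alpha-\ell_\alpha$ tends to zero in $P$-measure, locally uniformly in probability.

Let $\pi_\alpha$ be the largest $P$-probability of a block. Since $\hat\psi_{n\alpha}$ is constant on each block, Markov's inequality gives, for every $\eta>0$,
$$\pi_\alpha\le\sup_{t\in\mathbb R}P\big(|\psi_0(\alpha_0^TX)-t|\le\eta\big)+e_\alpha/\eta^2 .$$
Strict monotonicity implies that $\psi_0(\alpha_0^TX)$ has no atoms, so the supremum tends to zero with $\eta$. By (5), $\pi_\alpha=o_p(1)$ locally uniformly.

The function $\ell_\alpha$ maps the blocks onto disjoint intervals. For $T>0$, at most $2T/\eta+2$ of these intervals are longer than $\eta$ and meet $[-T,T]$. Outside the corresponding blocks, either $|\bar\ell_\alpha-\ell_\alpha|\le\eta$ or $|\ell_\alpha|>T$. By (3),
$$P(|\bar\ell_\alpha-\ell_\alpha|>\eta)\le(2T/\eta+2)\,\pi_\alpha+P\{\log(2R/\rho)>T\}.$$
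Let $n\to\infty$ and then $T\to\infty$. ∎

## Appendix C. Proof of Theorem 1

**Lemma 4.** *The function $\phi$ is continuous, vanishes only at $\beta_0$, and satisfies*
$$\phi(\beta)=-B(\beta-\beta_0)+o(\|\beta-\beta_0\|),\qquad\beta\to\beta_0 .$$

*Proof.* Continuity follows from Lemma 1(b). Write $U=\alpha_0^TX$ and $V=\alpha^TX$. For $\alpha$ near $\alpha_0$,
$$\Phi(\alpha)=E\big[\{X-m_\alpha(V)\}\{\psi_0(U)-\psi_0(V)\}\big].$$
By A4, $\psi_0(V)-\psi_0(U)=\psi_0'(U)X^T(\alpha-\alpha_0)+o(\|\alpha-\alpha_0\|)$, uniformly on $\mathcal X$. Also $m_\alpha(V)\to m_{\alpha_0}(U)$ boundedly. Hence $\Phi(\alpha)=-A(\alpha-\alpha_0)+o(\|\alpha-\alpha_0\|)$, which gives the expansion.

Suppose that $\phi(\beta)=0$, and let $\alpha=\mathbb S(\beta)$. Then $\Phi(\alpha)$ is orthogonal to $\alpha^\perp$. It is also orthogonal to $\alpha$, because $\alpha^Tm_\alpha(V)=V$. Therefore
$$0=\alpha_0^T\Phi(\alpha)=E\operatorname{Cov}\{U,\psi_0(U)\,|\,V\}.$$
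The conditional covariance is nonnegative. By A4 and A9, there is an open ball in $\mathcal X$ on which $\psi_0'(\alpha_0^Tx)>0$. If $\alpha\ne\pm\alpha_0$, the covariance is positive on every section that meets this ball, a contradiction.

Finally, $\psi_{-\alpha_0}(u)=\psi_0(-u)$ is nonincreasing and not constant, so $-\alpha_0\notin\mathcal B$ by A3. Thus $\beta=\beta_0$. ∎

### C.1 Existence of a zero crossing

The matrix $B$ is positive semidefinite and nonsingular, hence positive definite. By Lemma 4 there is a closed ball with center $\beta_0$ and radius $\delta$, inside the interior of $\mathcal C$, on whose boundary $(\beta-\beta_0)^T\phi(\beta)<0$.

Let $\phi_n^t(\beta)$ be the average of $\phi_n$ over the ball of radius $t$ about $\beta$. This function is continuous. By Proposition 2(i), with probability tending to one it satisfies the same boundary inequality for all small $t$.

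It then has a zero $\beta_t$ in the ball. Otherwise, by Brouwer's theorem, the map $\beta\mapsto\beta_0+\delta\phi_n^t(\beta)/\|\phi_n^t(\beta)\|$ would have a fixed point, and this point would violate the boundary inequality.

Let $\beta_*$ be a limit point of $\beta_t$ as $t\downarrow0$. Every neighborhood of $\beta_*$ contains a ball on which each component of $\phi_n$ has average zero. So $\beta_*$ is a zero crossing. ∎

### C.2 Consistency

Let $\zeta:\mathcal C\to\mathbb R^{d-1}$ be continuous, and let $N$ be a neighborhood of $\hat\beta_n$. Applying Definition 1 to smaller and smaller neighborhoods gives
$$|\zeta_j(\hat\beta_n)|\le\sup_N|\phi_{nj}-\zeta_j|,\qquad j=1,\dots,d-1. \tag{6}$$
With $\zeta=\phi$ and $N=\mathcal C$, Proposition 2(i) shows that $\phi(\hat\beta_n)=O_p(n^{-1/2})$. By Lemma 4 and compactness, $\|\phi(\beta)\|\ge c'\|\beta-\beta_0\|$ on $\mathcal C$ for some $c'>0$. Hence $\hat\beta_n-\beta_0=O_p(n^{-1/2})$, and the same holds for $\hat\alpha_n-\alpha_0$. ∎

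### C.3 Asymptotic normality

Apply (6) with
$$\zeta(\beta)=\phi(\beta)+n^{-1/2}J(\beta)^TZ_n,\qquad N=\{\beta:\|\beta-\beta_0\|<n^{-1/4}\}.$$
The set $N$ contains $\hat\beta_n$ with probability tending to one. Proposition 2(ii) and (iii) give $\zeta(\hat\beta_n)=o_p(n^{-1/2})$. By Lemma 4 and the rate just proved,
$$\sqrt n\,B(\hat\beta_n-\beta_0)=J_0^TZ_n+o_p(1),$$
and hence
$$\sqrt n(\hat\alpha_n-\alpha_0)=J_0B^{-1}J_0^TZ_n+o_p(1).$$
The matrix $A$ is symmetric and $A\alpha_0=0$. The matrix $J_0B^{-1}J_0^T$ also annihilates $\alpha_0$. It inverts $A$ on $\alpha_0^\perp$, which is the range of $J_0$, because $J_0B^{-1}J_0^TAJ_0=J_0$. It therefore equals $A^-$. ∎

## Appendix D. Proof of Proposition 3

We use the following theorem of Efron (1965). If $\eta_1,\eta_2$ are independent with log-concave densities, and $h$ is bounded and nondecreasing in each argument, then $E\{h(\eta_1,\eta_2)\,|\,\eta_1+\eta_2=v\}$ is nondecreasing in $v$.

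Write $\alpha=\mathbb S(\beta)$, $U=\alpha_0^TX$, $V=\alpha^TX$ and $T=J(\beta)^TX$. For small $|\beta|$, both $V$ and $T-V/2$ are combinations of $\xi_1,\xi_2$ with positive coefficients. Efron's theorem therefore gives A3. It also shows that $\tau_\beta(v)-v/2$ is nondecreasing, where $\tau_\beta=J(\beta)^Tm_\alpha$.

The density of $X$ is proportional to $e^{x_1+x_2}$ on a parallelogram, so A1 and A5 hold, including the positivity of the partial derivatives required in BGH. Their A7 asks that $\operatorname{Cov}\{T,\psi_0(U)|V\}$ not vanish almost surely when $\beta\ne0$. This holds because $U=V\cos\beta-T\sin\beta$ and $\psi_0$ is monotone and not constant. Assumptions A2, A4, A6, A8 and A9 are immediate.

Choose a continuously differentiable function $q\not\equiv0$ that vanishes outside $[1/4,3/4]$ and satisfies
$$|q'|\le\tfrac12,\qquad (v-\tfrac12)q(v)\le0,\qquad Eq(U)=0 .$$
Both $\tau_\beta$ and $\tau_\beta+q$ are nondecreasing, so (1) gives
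$$\mathbb P_n\tau_\beta r_\alpha\le-\max\{0,\ \mathbb P_nq(V)r_\alpha\}.$$

Fix $K>0$. The following estimates are uniform over $|\beta|\le Kn^{-1/2}$. For large $n$ we have $\psi_0(U)=0$ wherever $q(V)\ne0$. The sign pattern of $q$ and the monotonicity of $\hat\psi_{n\alpha}$ then give
$$\mathbb P_nq(V)r_\alpha\ge\mathbb P_nq(V)\varepsilon-\hat\psi_{n\alpha}(\tfrac12)\,\mathbb P_nq(V).$$
Here $\hat\psi_{n\alpha}(\frac12)=o_p(1)$, by (5) and monotonicity. Also $\mathbb P_nq(V)=\mathbb P_nq(U)+O(n^{-1/2})=O_p(n^{-1/2})$. A Taylor expansion of $q$ and the law of large numbers give $\sqrt n\,\mathbb P_nq(V)\varepsilon=Z_n'+o_p(1)$, where $Z_n'=\sqrt n\,\mathbb P_nq(U)\varepsilon$.

Let $Z_{n2}$ be the second coordinate of $Z_n$. Proposition 2(ii) and Lemma 4 now yield
$$\sqrt n\,\phi_n(\beta)\le-B\sqrt n\,\beta+Z_{n2}-\max(0,Z_n')+o_p(1).$$
The sequence $\sqrt n\hat\beta_n$ is tight, and $\sup_N\phi_n\ge0$ for every neighborhood $N$ of $\hat\beta_n$. Since $K$ is arbitrary,
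$$B\sqrt n\,\hat\beta_n\le Z_{n2}-\max(0,Z_n')+o_p(1).$$
The pair $(Z_{n2},Z_n')$ has a centered normal limit whose second component has positive variance. So the right side converges in law to a variable with negative mean, and this variable stochastically dominates every weak limit of the left side. As $B>0$ and the second coordinate of $\hat\alpha_n-\alpha_0$ is $\sin\hat\beta_n$, a centered normal limit is impossible. ∎

## References

Balabdaoui, F., Durot, C. and Jankowski, H. (2019). Least squares estimation in the monotone single index model. *Bernoulli* 25, 3276–3310.

Balabdaoui, F. and Groeneboom, P. (2021). Profile least squares estimators in the monotone single index model. arXiv:2001.05454.

Balabdaoui, F., Groeneboom, P. and Hendrickx, K. (2019). Score estimation in the monotone single-index model. *Scandinavian Journal of Statistics* 46, 517–544. arXiv:1712.05593.

Dudley, R. M. (1987). Universal Donsker classes and metric entropy. *Annals of Probability* 15, 1306–1326.

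Efron, B. (1965). Increasing properties of Pólya frequency functions. *Annals of Mathematical Statistics* 36, 272–279.

Groeneboom, P. (2018). The Lagrange approach in the monotone single index model. arXiv:1812.01380.

Groeneboom, P. and Hendrickx, K. (2018). Current status linear regression. *Annals of Statistics* 46, 1415–1444.

Groeneboom, P. and Jongbloed, G. (2014). *Nonparametric Estimation under Shape Constraints*. Cambridge University Press.

Ichimura, H. (1993). Semiparametric least squares (SLS) and weighted SLS estimation of single-index models. *Journal of Econometrics* 58, 71–120.

Jankowski, H. (2014). Convergence of linear functionals of the Grenander estimator under misspecification. *Annals of Statistics* 42, 625–653.

Kalai, A. T. and Sastry, R. (2009). The Isotron algorithm: high-dimensional isotonic regression. *Proceedings of the 22nd Conference on Learning Theory*.

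Robertson, T., Wright, F. T. and Dykstra, R. L. (1988). *Order Restricted Statistical Inference*. Wiley.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Xu, M. and Otsu, T. (2020). Score estimation of monotone partially linear index model. *Journal of Nonparametric Statistics* 32.
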